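# The 2-Selmer groups of Mordell curves ordered by conductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We order the elliptic curves $y^2=x^3+k$ over $\mathbb Q$ by conductor and prove that their 2-Selmer groups have average size 3. We also prove that their 2-Selmer ranks follow the law of Poonen and Rains. This establishes the Poonen–Rains distribution at the prime 2 for the family of all CM elliptic curves over $\mathbb Q$, ordered by conductor. The proof combines a self-improving count of binary quartic forms on a quadric cone with a Markov chain for quadratic twists.

## 0. Introduction

### 0.1. Context

Poonen and Rains [PR] predict that the 2-Selmer group of a random elliptic curve has dimension $r$ with probability
$$\pi_r=\prod_{j\ge0}(1+2^{-j})^{-1}\prod_{j=1}^r\frac{2}{2^j-1},$$
and that its average size is 3. One expects the same for any natural ordering, and in any natural family without a systematic source of Selmer elements.

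Bhargava and Shankar [BS] obtained the average 3 for all curves ordered by height. For the Mordell curves $E_k:y^2=x^3+k$ ordered by $|k|$, the average was treated by Ruth [Ru], Alpöge [Al], and Alpöge, Bhargava and Shnidman [ABS]. The ordering by conductor is harder, because a curve of small conductor can have very large height. Shankar, Shankar and Wang [SSW] handle it under restrictions on the $j$-invariant and on the ratio of the discriminant to the conductor.

The law $(\pi_r)$ itself has been established for families of quadratic twists, in work of Heath-Brown [HB], Swinnerton-Dyer [SD], Kane [Ka], Klagsbrun, Mazur and Rubin [KMR2], and Smith [Sm]. In those families the Galois module $E[2]$ is constant.

### 0.2. Our results

Let $\mathcal E(X)$ be the set of sixth-power-free integers $k\ne0$ such that $E_k$ has conductor at most $X^2$. It has $\asymp X(\log X)^4$ elements, and $|k|$ ranges up to order $X^5$. The results by height therefore do not apply to it. Moreover $E_k[2]$ varies with $k$.

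**Theorem 0.1** (cf. Theorem 5.1). *We have*
$$\frac1{|\mathcal E(X)|}\sum_{k\in\mathcal E(X)}|\mathrm{Sel}_2(E_k)|=3+O\big((\log X)^{-1/5}\big).$$

**Theorem 0.2** (cf. Theorem 5.3). *Order by conductor either the curves $E_k$, or all elliptic curves over $\mathbb Q$ with complex multiplication. For every $r\ge0$, those with $\dim\mathrm{Sel}_2=r$ have density $\pi_r$.*

Both theorems are unconditional, but the constant in the first is ineffective. We make no claim about the average size for $j=1728$.

To describe the proof, write $k=nc^3$, where $c$ is the product of the primes $p\ge5$ with $v_p(k)=3$. Let $h(n)$ be the number of classes in $H^1(\mathbb Q,E_n[2])$ unramified at every $p\ge5$. This quantity is governed by the 2-torsion in the class group of $\mathbb Q(n^{1/3})$. Sections 2 and 3 prove the following estimate, in which $\tau$ is the divisor function.

**Theorem 0.3** (cf. Theorem 3.5). *As $a,b$ run over coprime squarefree positive integers,*
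$$\sum_{ab\le Y}\tau(ab)\,h(ab^2)\ll_\varepsilon Y(\log 2Y)^{3+\varepsilon}.$$

For fixed $b$, the classes in question give isotropic vectors in a lattice of signature $(3,2)$. We integrate their counting function over $\Gamma_0(b)\backslash \mathrm{SL}_2(\mathbb R)$, and divide the domain according to the reduction theory of the larger group $\mathrm{SO}(3,2)$. The cusps of the larger group are controlled by the sum that we are estimating, raised to a power less than 1. Sections 4 and 5 then introduce the prime factors of $c$ one at a time.

Several techniques are borrowed. Counting Selmer elements by averaging over a fundamental domain comes from [BS], and doing so on this quadric comes from [Ru, Al, ABS]. Bounding a lattice point count by an integrable function of the position in the cusp is the method of Eskin, Margulis and Mozes [EMM]. Dividing a period integral by the reduction theory of an ambient group is the relative truncation of [IY, Zy]. The Markov chain is that of [SD, KMR2], and the division into boxes follows [Sm]. We also use the effective equidistribution theorem of [EMV] and the averaged Chebotarev theorem of [LS].

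## 1. Prolegomena

### 1.1. The family

The symbols $\tau,\sigma,\omega$ denote the usual arithmetic functions. The letters $a,b$ always denote coprime squarefree positive integers, and $b\sim B$ means $B/2<b\le B$. Implied constants may depend on $\varepsilon$, whose value may change from line to line.

In the decomposition $k=nc^3$ we call $n$ the *base*. We write $r(n)$ for the product of the primes $p\ge5$ dividing $n$. The curve $E_k$ is the quadratic twist of $E_n$ by $c$. Its conductor is
$$N_0(k)\,r(n)^2c^2,$$
where $N_0(k)$ divides $2^83^5$ and depends only on $E_k$ over $\mathbb Q_2$ and $\mathbb Q_3$. A prime $p\ge5$ can divide $k$ to five different powers, so $|\mathcal E(X)|\asymp X(\log X)^4$.

### 1.2. Unramified classes

For $n\in\mathbb Q^\times$, the module $M=M_n=E_n[2]$ depends only on the algebra $K_n=\mathbb Q[x]/(x^3-n)$. Hence $h(n)$ depends only on $n$ modulo cubes, and $h(n)=h(n^2)$. In particular $h(ab^2)=h(ba^2)$.

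For $p\ge5$ put $t_p=|H^0(\mathbb Q_p,M)|\in\{1,2,4\}$. The group $H^1(\mathbb Q_p,M)$ has order $t_p^2$, and its unramified subgroup has order $t_p$. If $3\nmid v_p(n)$, then $t_p=1$. If $v_p(n)=0$, then $t_p=2$ exactly when $p\equiv2\pmod3$.

**Lemma 1.1.**

1. *We have $h(ab^2)\ll|\mathrm{Sel}_2(E_{ab^2})|$.*
2. *At most $4^{\omega(m)}h(n)$ classes in $H^1(\mathbb Q,M_n)$ are unramified at all primes not dividing $6m$.*
3. *For a base $n$, we have $h(n)\ll r(n)^{2/3+\varepsilon}$.*

*Proof.* At every $p\ge5$, the Selmer condition for $E_{ab^2}$ is the unramified one. The local groups at $2,3,\infty$ have bounded order. This gives (1), and (2) follows from $t_p\le4$.

For (3) we may assume $r(n)>1$, so that $K_n$ is a field. The embedding $H^1(\mathbb Q,M)\subset K_n^\times/K_n^{\times2}$ gives $h(n)\ll|\mathrm{Cl}(K_n)[2]|$. By [BST+], cubic fields satisfy $|\mathrm{Cl}(K)[2]|\ll|\mathrm{disc}\,K|^{1/3+\varepsilon}$. Finally $|\mathrm{disc}\,K_n|\ll r(n)^2$. ∎

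### 1.3. Changing one local condition

Each $H^1(\mathbb Q_v,M)$ carries a quadratic form whose polar form is the Tate pairing. These forms sum to zero on global classes, and the Kummer image is Lagrangian [PR, §4]. The forms are unchanged by quadratic twisting [KMR1, Lemma 5.2]. At an odd prime of good reduction, the Kummer image of a ramified quadratic twist meets the unramified subgroup trivially [MR, Lemma 2.11].

**Lemma 1.2.** *Consider a Selmer group in $H^1(\mathbb Q,M_n)$ defined by Lagrangian local conditions, almost all unramified. Suppose that the condition at $p\nmid6n$ is the unramified one. Let $s$ be the order of this group, and $u$ the order of the kernel of its localization at $p$. Replace the condition at $p$ by the Kummer image of a ramified twist, and let $s'$ be the new order. Then*
$$s'\le(t_p+1)u-s,$$
*with equality if $t_p\le2$.*

*Proof.* Drop the condition at $p$, and let $W$ be the image of the resulting group in $H^1(\mathbb Q_p,M)$. It has order $t_p$ by Poitou–Tate duality, and it is isotropic by the sum formula. Its intersections with the old and new conditions have orders $s/u$ and $s'/u$, and they meet trivially. Thus $s'\le t_pu^2/s$.

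If $t_p=2$, the two conditions are the only isotropic lines, so this is an equality. It remains to check the possible values $s/u\in\{1,2,4\}$, subject to $s/u\le t_p$. ∎

### 1.4. Binary quartic forms

Let $V$ be the space of forms $f=f_0x^4+f_1x^3y+f_2x^2y^2+f_3xy^3+f_4y^4$. The group $\mathrm{PGL}_2$ acts on the right by $fg=(\det g)^{-2}f\circ g$. It preserves
$$I=12f_0f_4-3f_1f_3+f_2^2,\qquad J=72f_0f_2f_4+9f_1f_2f_3-27f_0f_3^2-27f_4f_1^2-2f_2^3 .$$
Put $\langle f,f'\rangle=I(f+f')-I(f)-I(f')$. For a nonzero linear form $\ell$, we have $\langle f,\ell^4\rangle=0$ if and only if $\ell$ divides $f$. Over $\mathbb Q$, or over $\mathbb F_p$ with $p\ge5$, the forms with $I=J=0$ are the products $\ell^3\ell'$ of linear forms.

We use two facts from [BS, §3], the second being Theorem 3.5 there.

**(Q1)** For $j\ne0$, the $\mathrm{PGL}_2(\mathbb Q)$-orbits with $I=0$ and $J=j$ inject into $H^1(\mathbb Q,M_j)$. The class of $f$ is the torsor formed by its four roots. It is trivial exactly when $f$ has a rational root. If $f$ is integral, it is unramified outside $6j$.

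**(Q2)** Every element of $\mathrm{Sel}_2(E_k)$ is represented by an integral form with $I=0$ and $J=-1728k$.

Put $G=\mathrm{SL}_2(\mathbb R)$ and $\Gamma=\mathrm{SL}_2(\mathbb Z)$, and fix an $\mathrm{SO}(2)$-invariant norm on $V(\mathbb R)$. The real forms with $I=0$ and $J=\pm1$ make up finitely many $G$-orbits, with finite stabilizers. For such a form,
$$\mathrm{vol}\{g\in G:\|fg\|\le t\}\ll t. \tag{1.1}$$
Indeed, fix $f$ in its orbit and write $g=k_1\,\mathrm{diag}(w^{1/2},w^{-1/2})\,k_2$ with $w\ge1$ and $k_i\in\mathrm{SO}(2)$. The first two coefficients of $fk_1$ never vanish together, so $\|fg\|\gg w$. The radial part of Haar measure is $\ll dw$.

### 1.5. Sums over primes

For large $X$ put $\mathcal L=\log X$ and $z=\exp(\mathcal L^{1/100})$.

**Lemma 1.3.** *There is a set $\mathcal B$ of squarefree integers, with $|\mathcal B\cap[1,y]|\ll y^{1/10}$, having the following property. Let $\rho$ be a nontrivial irreducible Artin representation over $\mathbb Q$ whose image has order at most 48. Let $m\le X$ be the product of its ramified primes $p\ge5$. If $m\notin\mathcal B$ or $m\le\mathcal L^{1000}$, then*
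$$\sum_{p\le y,\ p\nmid 6m}\mathrm{tr}\,\rho(\mathrm{Frob}_p)\ll y\exp(-\mathcal L^{1/300})\qquad(y\ge z).$$

*Proof.* The field cut out by $\rho$ has absolute discriminant $\Delta\ll m^{48}$. We apply [LS, Definition 1.8 and Theorem 1.9] with their parameter equal to $1/1000$. This gives a set of bad Galois fields of degree at most 48, of which $O(D^{1/500})$ have discriminant at most $D$. For every other nontrivial Galois field of such degree, each faithful irreducible character has prime sum $O(ye^{-c_1\sqrt{\log y}})$ for $y\ge(\log\Delta)^{C_1}$. Here $c_1,C_1>0$ are absolute. Let $\mathcal B$ consist of the values of $m$ arising from bad fields.

If $m\le\mathcal L^{1000}$, the unconditional Chebotarev theorem [LO] gives $O(y^{\beta}+ye^{-c_2\sqrt{\log y}})$, where $\beta$ is a possible exceptional zero. The theorems of Stark [St] and Siegel give $1-\beta\gg_\varepsilon\Delta^{-\varepsilon}$. Hence $1-\beta\gg\mathcal L^{-1/200}$, which suffices. ∎

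## 2. Counting forms on the cone $I=0$

In this section we fix a squarefree $b$, a squarefree $d$ prime to $6b$, and a real $T\ge1$. All estimates are uniform in them. Every function on $G$ that occurs is left invariant under a subgroup of finite index in $\Gamma$. We write $\mathbb E$ and $\mathbb P$ for the normalized integral and measure on the quotient.

### 2.1. The counting function

Let
$$L_b=\{f\in V(\mathbb Z):\ b^2\mid f_0,\ \ b^2\mid f_1,\ \ b\mid f_2\}.$$
This is the part of degree 4 of the ideal $(b^2,by^2,y^3)$ of $\mathbb Z[x,y]$, so it is stable under $\Gamma_0(b)$. Both $I$ and $J$ are divisible by $b^2$ on $L_b$. Recall that $[\Gamma:\Gamma_0(b)]=\sigma(b)$.

Call a rational form *generic* if $I(f)=0$ and $f$ has no rational root. Then $J(f)\ne0$. Define
$$N_d(g)=\#\{f\in b^{-1}L_b\text{ generic}:\ \|fg\|\le T,\ \ v_p(J(f))=1\text{ for all }p\mid d\}.$$

The pairing $\langle\,,\rangle$ is integral on $b^{-1}L_b$, and it is nonzero between a generic form and a fourth power. Hence $N_d$ is supported on the set $\mathcal G$ of those $g$ for which
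$$\|fg\|\ge c_3/T\quad\text{for every nonzero }f\in b^{-1}L_b\text{ proportional to a fourth power}.$$
Here $c_3>0$ is absolute.

We measure the other two kinds of isotropic vectors by
$$\mu(g)=\min\{1,\ \|fg\|:\ f\in b^{-1}L_b,\ f=\ell^3\ell'\text{ with }\ell,\ell'\text{ independent}\},$$
$$\nu(g)=\min\{1,\ \|fg\|:\ f\in b^{-1}L_b,\ I(f)=0,\ J(f)\ne0\}.$$
Finally, put $F=\mu^{-7/4}+\nu^{-5/2}$.

### 2.2. Split lattices

A lattice in $V(\mathbb R)$ is *split* if it has a basis $e_0,\dots,e_4$ with
$$I\Big(\sum y_ie_i\Big)=y_0y_4-y_1y_3+y_2^2 .$$
A split lattice is *admissible* if it lies in $(12bd)^{-1}L_b$ and agrees with $b^{-1}L_b$ at each prime $p\ge5$ dividing $b$. Put $t=T/d$, and let $n_\Lambda(g)$ be the number of generic $f\in\Lambda$ with $\|fg\|\le t$.

**Lemma 2.1.** *We have $N_d\le 1_{\mathcal G}\sum_\Lambda n_\Lambda$, where $\Lambda$ runs over a family of $\sigma(d)^2$ admissible lattices.*

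*Proof.* The lattice $\Lambda_0$ on which $12f_0/b,\ 3f_1/b,\ f_2,\ bf_3,\ bf_4$ are integers is split. It lies between $b^{-1}L_b$ and $(12b)^{-1}L_b$. We use its Kneser neighbours.

A form $f$ counted by $N_d$ is nonzero modulo each $p\mid d$. It reduces to one of the $(p+1)^2$ projective points with $I=J=0$. Fix such a point for each $p\mid d$. By Hensel's lemma and weak approximation on the quadric, these points lift to a primitive isotropic $v\in\Lambda_0$.

Some coordinate of $v$ other than $y_2$ is odd, so $\langle v,\Lambda_0\rangle=\mathbb Z$. We can therefore write
$$\Lambda_0=(\mathbb Zv\oplus\mathbb Zv')\perp\Lambda',\qquad I(v')=0,\quad\langle v,v'\rangle=1.$$
Write $f=iv+i'v'+f'$. Then $i$ is prime to $d$ and $f'\in d\Lambda'$. The equation $ii'=-I(f')$ gives $d^2\mid i'$. Thus $f/d$ lies in $(d^{-1}\mathbb Zv\oplus d\mathbb Zv')\perp\Lambda'$, which is admissible. ∎

### 2.3. The pointwise estimate

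Fix an admissible $\Lambda$, and let $\lambda(g)$ be the length of a shortest nonzero vector of $\Lambda g$.

**Proposition 2.2.** *We have $\lambda\ll1$, and*
$$n_\Lambda\ll t^3+t^2(1+t)^{1/16}\lambda^{-2}\,1_{\lambda\le t}, \tag{2.1}$$
$$n_\Lambda\ll t^3+T^{33/16}(d\lambda)^{1/20}F. \tag{2.2}$$

*Proof.* Reduction theory for the split orthogonal group over $\mathbb Z$ requires only one Siegel set [Bo]. So there are a split basis of $\Lambda$ and numbers $0<\alpha\le\beta\le1$ with
$$\Big\|\Big(\sum y_ie_i\Big)g\Big\|\asymp\max\big(\alpha|y_0|,\ \beta|y_1|,\ |y_2|,\ |y_3|/\beta,\ |y_4|/\alpha\big).$$
In particular $\lambda\asymp\alpha$. We may assume $\lambda\le t$. We count solutions of $y_0y_4-y_1y_3=-y_2^2$ with $|y_i|\le Y_i$, where
$$(Y_0,\dots,Y_4)=Ct\,(\alpha^{-1},\beta^{-1},1,\beta,\alpha).$$
In the first three cases below, the existence of a solution forces $Y_2\ge Y_3\ge1$.

*Case $y_3y_4\ne0$.* Put $q=\gcd(y_3,y_4)$. Since $q\mid y_2^2$, there are $O(t/\sqrt q)$ choices of $y_2$. For each of them the number of pairs $(y_0,y_1)$ is
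$$\ll q\min(Y_0/|y_3|,\,Y_1/|y_4|)\le q\sqrt{Y_0Y_1/|y_3y_4|}.$$
The total is $\ll t\sqrt{Y_0Y_1Y_3Y_4}\sum_q q^{-3/2}\ll t^3$.

*Case $y_3=0$, $y_4\ne0$.* Here $y_4\mid y_2^2$, and $y_0$ is determined by $y_2,y_4$. The total is $\ll tY_1\sqrt{Y_4}\le tY_1Y_3\ll t^3$.

*Case $y_4=0$, $y_3\ne0$.* By the divisor bound, $y_1y_3=y_2^2$ has $O(t^{17/16})$ solutions. The total is $\ll t^{33/16}/\alpha$.

*Case $y_3=y_4=0$.* Here $y_2=0$, and the total is $\ll(t/\alpha)(1+t/\beta)$.

These four bounds give (2.1).

For (2.2), put $\mu_*=\min(\mu,\nu)$. Suppose that a generic $f$ occurs in one of the last two cases. Then $\langle f,e_0\rangle=y_4=0$, so $e_0$ is not proportional to a fourth power. Since $12d\,e_0\in b^{-1}L_b$, we get $\mu_*\ll d\alpha$.

If $f$ occurs in the last case, then $\nu\ll dt$. Moreover the cubic form $J$ is not identically zero on the isotropic plane spanned by $e_0,e_1$. It is therefore nonzero at one of $e_0,e_1,e_1\pm e_0$, so $\nu\ll d\beta$.

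Together, the last two cases contribute $\ll T^{33/16}\mu_*^{-1}\nu^{-1}$. Young's inequality with exponents $5/3$ and $5/2$ gives
$$\mu_*^{-1}\nu^{-1}\le\mu_*^{1/20}\big(\mu_*^{-7/4}+\nu^{-5/2}\big)\ll(d\lambda)^{1/20}F.\qquad∎$$

### 2.4. Forms with a triple root

**Lemma 2.3.** *For $0<s<1$ we have $\mathbb P(g\in\mathcal G,\ \mu(g)\le s)\ll Ts^2$. Consequently $\mathbb E(1_{\mathcal G}\,\mu^{-7/4})\ll T^{7/8}$.*

*Proof.* For a primitive integral form $\ell=\ell_0x+\ell_1y$, put $e=b/\gcd(b,\ell_0)$. The forms with a given $e\mid b$ make up one cusp of $\Gamma_0(b)$, of width $e$. Inspecting the first two coefficients shows that $\ell^3\ell'\in L_b$ exactly when $e^2\mid\ell'$.

Put $\kappa=e^2/b$, and change coordinates by an element of $\Gamma$ so that $\ell=y$. The relevant vectors are then $\kappa(ixy^3+jy^4)$ with $i,j\in\mathbb Z$. Unfold at this cusp. Modulo $\mathrm{SO}(2)$, write
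$$g=\begin{pmatrix}1&u\\0&1\end{pmatrix}\mathrm{diag}(w^{1/2},w^{-1/2}),\qquad0\le u<e,\quad w>0,$$
with measure $du\,dw/w^2$. The vector above is sent to
$$\kappa\big(iw^{-1}xy^3+(iu+j)w^{-2}y^4\big).$$

The condition $g\in\mathcal G$ forces $w^2\ll\kappa T$. For the length to be at most $s$, there are $O(sw/\kappa)$ choices of $i\ne0$. Each allows a set of $u$ of measure $O(esw^2/\kappa)$. Integrating in $w$ gives $O(es^2T/\kappa)=O(s^2Tb/e)$.

We sum over $e\mid b$ and divide by $\sigma(b)$ to obtain the first assertion. The second follows by integrating the bound $\min(1,Ts^2)$. ∎

### 2.5. Equidistribution

**Proposition 2.4.** *There is an absolute $\delta_1>0$ such that, for every admissible $\Lambda$,*
$$\mathbb P(\lambda\le s)\ll s^3\qquad(s\ge b^{-\delta_1}).$$

*Proof.* Let $G'$ be the identity component of the real orthogonal group of $I$. The orbit $\Lambda G'$ is one of finitely many fixed congruence quotients $\Gamma'\backslash G'$. In the Siegel coordinates of §2.3, Haar measure has density $\alpha^3\beta\,d^\times\alpha\,d^\times\beta$. So the lattices with a nonzero vector of length at most $s$ have measure $O(s^3)$.

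The image $H$ of $G$ in $G'$ has finite centralizer. Its Lie algebra is maximal, since $\mathfrak{so}_5=\mathfrak{sl}_2\oplus\mathrm{Sym}^6$. In this situation [EMV, Theorem 1.3] gives $\delta_0>0$ such that, for every closed $H$-orbit $O$ and every $\phi\in C_c^\infty(\Gamma'\backslash G')$,
$$\Big|\int_O\phi-\int_{\Gamma'\backslash G'}\phi\Big|\ll\mathrm{vol}(O)^{-\delta_0}\,\mathcal S(\phi).$$
Both integrals use probability measures. The Sobolev norm $\mathcal S$ involves boundedly many derivatives, weighted by a fixed power of the height in the cusp.

The orbit $O=\Lambda H$ is closed because $\Lambda$ is rational. We claim that $\mathrm{vol}(O)\gg b^{1/2}$. The stabilizer of $\Lambda$ in $H$ lies in $\mathrm{PGL}_2(\mathbb Q)$. At each prime it is bounded, so it preserves a vertex or an edge of the Bruhat–Tits tree.

For $p\ge5$ dividing $b$, the local stabilizer contains the Iwahori subgroup. It equals that subgroup, by the Iwahori–Bruhat decomposition. Indeed, a monomial matrix changes the valuation vector $(2,2,1,0,0)$ by a multiple of $(2,1,0,-1,-2)$, possibly after reversing it. Only the diagonal units preserve this vector.

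The global stabilizer is thus conjugate into the Atkin–Lehner extension of some $\Gamma_0(N)$, where $N$ is squarefree and $b\mid6N$. Its covolume is $\gg\prod_{p\mid N}(p+1)/2\gg b^{1/2}$, as claimed.

By convolution with a fixed bump function, choose $0\le\phi\le1$ that vanishes where the shortest length is at most $s$ and equals 1 where it is at least $Cs$. Then $\mathcal S(\phi)\ll s^{-C'}$ for $s\le1$. Hence
$$\mathbb P(\lambda\le s)\le1-\int_O\phi\ll s^3+s^{-C'}b^{-\delta_0/2}.$$
We take $\delta_1=\delta_0/(2C'+6)$. ∎

## 3. The average of $h$

Put
$$S(A,B)=\sum_{a\le A,\ b\le B}h(ab^2),\qquad\Theta(Y)=\sup_{A,B\ge1,\ AB\le Y}\frac{S(A,B)}{AB}.$$
The function $S$ is symmetric, and $1\le\Theta(Y)<\infty$. We first bound $\Theta$ in terms of itself. We then refine the resulting estimate until it accommodates the divisor function.

### 3.1. From Selmer elements to lattice points

Let $1\le B\le A$ and $b\sim B$. From now on take $T=C_0(A/B)^{1/3}$, where $C_0$ is a large absolute constant.

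**Lemma 3.1.** *For squarefree $d$ prime to $6b$,*
$$\sum_{a\le A,\ d\mid a}h(ab^2)\ll A/d+\sigma(b)\,\mathbb EN_d .$$

*Proof.* By Lemma 1.1 it suffices to count nontrivial Selmer elements. By (Q1) and (Q2), each is represented by a generic integral form $f$ with $J=-1728ab^2$.

Let $p\ge5$ divide $b$. Then $f$ is nonzero modulo $p$ and has a root of multiplicity at least 3 there. After applying an element of $\Gamma$, we have $p\mid f_0,f_1,f_2$. There are two cases.

- If $p\nmid f_3$, then $p^2\mid J$ gives $p^2\mid f_0$. Then $I=0$ gives $p^2\mid f_1$, so $f\in L_p$.
- If $p\mid f_3$, then $f_4$ is a unit, and $I=0$ gives $p^2\mid f_0$. The equivalent form $p^{-2}f(y,px)$ lies in $L_p$.

These substitutions are invertible over $\mathbb Z_{p'}$ for every prime $p'\ne p$. By the Chinese remainder theorem we can therefore arrange that $36f\in L_b$.

Distinct Selmer elements give distinct $\Gamma_0(b)$-orbits of forms $36f/b$. These forms have $|J|\ll A/B$, and $v_p(J)=1$ for $p\mid d$. If $C_0$ is large, each has length at most $T$ on a subset of $G$ of volume $\gg1$. Their stabilizers have bounded order. Unfolding $\int_{\Gamma_0(b)\backslash G}N_d$ proves the lemma. ∎

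### 3.2. Short forms with $J\ne0$

**Proposition 3.2.** *For $0<s<1$,*
$$\sum_{b\sim B}\mathbb P(\nu\le s)\ll B^{1+\varepsilon}\,\Theta(B^2)\,s^3 .$$

*Proof.* Suppose that $f\in L_b$ satisfies $I(f)=0$, $J(f)=j=ub^2\ne0$ and $\|fg\|\le bs$. Then $|u|\le U=CBs^3$. We may assume $U\le B$, since otherwise $s\gg1$ and the claim is trivial.

Let $o(u,b)$ be the number of $\Gamma_0(b)$-orbits in $L_b$ with invariants $(0,ub^2)$. Unfolding and (1.1) give
$$\sigma(b)\,\mathbb P(\nu\le s)\ll\sum_{0<|u|\le U}o(u,b)\,(U/|u|)^{1/3}. \tag{3.1}$$

We first count the integral orbits within one rational orbit. At a prime $p$, consider the vertices $\gamma\,\mathrm{PGL}_2(\mathbb Z_p)$ of the tree for which $f\gamma$ is integral. If two of them are at distance $e$, then in suitable coordinates $f$ is integral with $v_p(f_0)\ge2e$ and $v_p(f_1)\ge e$. The equation $I=0$ gives $v_p(f_2)\ge e/2$, and so $v_p(j)\ge3e/2$.

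This set of vertices therefore has diameter at most $2v_p(j)/3$. It has at most $4p^{\lfloor v_p(j)/3\rfloor}$ elements, and at most one if $p\nmid j$.

For $p\mid b$ we must count oriented edges instead. If $f\in L_p$, then both $f$ and $p^{-2}f(x,py)$ are integral. So both ends of the edge lie in the set just considered, and the bound is at most doubled.

A global coset is determined by its local cosets. With (Q1) and Lemma 1.1(2), we obtain
$$o(u,b)\ll B^\varepsilon\,q\,h(ub^2),$$
where $q^3$ is the largest cube dividing $ub^2$.

Write $|u|=u_0u_1$ and $b=b_0b_1$, where $u_1,b_1$ are the parts supported on the primes $p$ with $p^2\mid ub$. Then $u_1b_1^2=q^3a_2b_2^2$ with $a_2,b_2$ coprime and squarefree, and
$$h(ub^2)=h\big(u_0a_2(b_0b_2)^2\big).$$
For fixed $u_1,b_1$ and $U'\le U$, the sum of these values over $|u|\le U'$ and $b\le B$ is at most
$$2\,S\Big(\frac{U'a_2}{u_1},\frac{Bb_2}{b_1}\Big)\le2\,\Theta(B^2)\,U'B\,\frac{a_2b_2}{u_1b_1}.$$

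If $v_p(u_1b_1)=w\ge2$, then $v_p(qa_2b_2)\le\lceil(w+1)/3\rceil$. Therefore
$$\sum_{u_1,b_1}\frac{qa_2b_2}{u_1b_1}\le\prod_{p\le B}\Big(1+2\sum_{w\ge2}p^{\lceil(w+1)/3\rceil-w}\Big)=\prod_{p\le B}\big(1+O(1/p)\big)\ll B^\varepsilon.$$
It follows that
$$\sum_{b\le B}\ \sum_{0<|u|\le U'}o(u,b)\ll B^{1+\varepsilon}\Theta(B^2)U'.$$
We insert this in (3.1), sum over dyadic $U'$, and use $\sigma(b)\gg B$. ∎

### 3.3. A first bound

**Proposition 3.3.** *We have $\Theta(Y)\ll Y^\varepsilon$. Moreover*
$$\sum_{b\sim B}\mathbb E(1_{\mathcal G}F)\ll B^{1+\varepsilon}T^{7/8}. \tag{3.2}$$

*Proof.* By Proposition 3.2,
$$\sum_{b\sim B}\mathbb P(\nu\le s)\ll B\min\big(1,B^\varepsilon\Theta(B^2)s^3\big).$$
Integrating against $s^{-7/2}ds$ and adding Lemma 2.3, we get
$$\sum_{b\sim B}\mathbb E(1_{\mathcal G}F)\ll BT^{7/8}+B^{1+\varepsilon}\Theta(B^2)^{5/6}. \tag{3.3}$$
Now apply Lemma 3.1, Lemma 2.1 and (2.2), with $d=1$. Since $T^3\asymp A/B$, they give
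$$\sum_{b\sim B}\sum_{a\le A}h(ab^2)\ll AB^{1+\varepsilon}\Theta(B^2)^{5/6}\qquad(B\le A).$$
Here $B^2\le AB$. Dyadic summation and the symmetry of $S$ yield
$$\Theta(Y)\ll Y^\varepsilon\,\Theta(Y)^{5/6}.$$
As $\Theta(Y)$ is finite, this proves the first assertion. The second follows from (3.3). ∎

### 3.4. Multiples of an integer

Put $\varrho(d)=\sigma(d)^2/d^3$, so that $\varrho(p)=1/p+O(1/p^2)$.

**Proposition 3.4.** *There is an absolute $\delta>0$ such that, for $1\le B\le A$ and squarefree $d\le A^\delta$,*
$$\sum_{b\sim B}\tau(b)\sum_{a\le A,\ d\mid a}h(ab^2)\ll\varrho(d)\,AB\log2B .$$

*Proof.* Replacing $d$ by $d/\gcd(d,6)$, we may assume that $d$ is prime to 6. Only those $b$ prime to $d$ contribute.

For an admissible $\Lambda$, use (2.1) where $\lambda\ge b^{-\delta_1}$, and (2.2) elsewhere. By Proposition 2.4 and dyadic summation,
$$\mathbb E\big(\lambda^{-2}1_{b^{-\delta_1}\le\lambda\le t}\big)\ll\min(1,t).$$
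Consequently
$$\mathbb E(1_{\mathcal G}n_\Lambda)\ll(T/d)^3+d\,b^{-\delta_1/20}\,T^{33/16}\,\mathbb E(1_{\mathcal G}F).$$

Apply Lemmas 3.1 and 2.1, together with (3.2) and the estimate $\sum_{b\le B}\tau(b)\sigma(b)\ll B^2\log2B$. The sum in the proposition is
$$\ll\varrho(d)AB\log2B+d^4AB\cdot B^{\varepsilon-\delta_1/20}(A/B)^{-1/48}.$$
The second term is $O(d^4A^{1-\delta_2}B)$ with $\delta_2=\min(\delta_1/40,1/48)$. Since $\varrho(d)\ge1/d$, we may take $\delta=\delta_2/5$. ∎

### 3.5. The divisor weight

**Theorem 3.5.** *We have $\sum_{ab\le Y}\tau(ab)h(ab^2)\ll Y(\log2Y)^{3+\varepsilon}$. Hence, summing over bases,*
$$\sum_{r(n)\le Y}h(n)\ll Y(\log2Y)^{3+\varepsilon}. \tag{3.4}$$

*Proof.* We follow Erdős's treatment of divisor sums [Er]. By symmetry we may restrict to $b\le a$. There are $O(\log 2Y)$ dyadic ranges $b\sim B$, and in each of them $a\le A=4Y/B$ with $A\ge B$. Put
$$W(a)=\sum_{b\sim B}\tau(b)h(ab^2),\qquad Z=AB\log2B,\qquad D=A^\delta.$$
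It suffices to show that $\sum_{a\le A}\tau(a)W(a)\ll Z(\log A)^{1+\varepsilon}$ for large $A$.

Let $m=\lceil1/\delta\rceil$. The product $d$ of the $\lfloor\omega(a)/m\rfloor$ smallest prime factors of $a$ satisfies $d\le D$ and $\tau(a)\le2^m\tau(d)^m$. Proposition 3.4 therefore gives
$$\sum_{a\le A}\tau(a)^2W(a)\ll Z(\log A)^{O(1)}. \tag{3.5}$$

Put $y=A^{1/(\varepsilon\log\log A)}$. If the $y$-smooth part of $a$ is at most $D$, then
$$\tau(a)\le(\log A)^\varepsilon\,\#\{d\mid a:\ d\le D\}.$$
By Proposition 3.4, these $a$ contribute $O(Z(\log A)^{1+\varepsilon})$.

Every other $a$ has a $y$-smooth divisor in $(D^{1/2},D]$. For any fixed $\kappa>0$, Rankin's trick bounds the total $W$-weight of these $a$ by a constant times
$$Z\,D^{-\kappa/(2\log y)}\prod_{p\le y}\big(1+\varrho(p)p^{\kappa/\log y}\big)\ll_\kappa Z(\log A)^{1-\kappa\delta\varepsilon/2}.$$
For large $\kappa$, Cauchy–Schwarz and (3.5) show that they contribute $O(Z)$.

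Finally, a base $n$ equals $ab^2$ modulo cubes, with $ab\le6r(n)$. Each pair $(a,b)$ arises from $O(\tau(ab))$ bases. This gives (3.4). ∎

## 4. Quadratic twists

We now fix a large $X$ and let $c$ vary. Besides $\mathcal L$ and $z$ from §1.5, we use
$$\theta=\mathcal L^{-200},\qquad R=\exp\big((\log\mathcal L)^2\big).$$

### 4.1. Negligible sets

By Lemma 1.1(2) and (3.4),
$$|\mathrm{Sel}_2(E_k)|\le4^{\omega(c)}h(n),\qquad\sum_{r(n)\le X}\frac{h(n)}{r(n)}\ll\mathcal L^5.$$

Let $\mathcal E'$ consist of those $k\in\mathcal E(X)$ with $r(n)>1$ and $\omega(c)\le100\log\mathcal L$. The other $k$ contribute $O(X\mathcal L^3)$ to $\sum|\mathrm{Sel}_2(E_k)|$. For $r(n)=1$ this follows from $\sum_{c\le X}4^{\omega(c)}\ll X\mathcal L^3$. For $\omega(c)>100\log\mathcal L$ it follows from $4^{\omega(c)}\le\mathcal L^{-69}8^{\omega(c)}$.

On $\mathcal E'$ we have $4^{\omega(c)}\le\mathcal L^{139}$. Call a subset of $\mathcal E'$ *negligible* if the sum of $h(n)$ over it is $O(X\mathcal L^{-140})$. For this it is enough that the subset contain $O(\mathcal L^{-150}X/r(n))$ elements with each base $n$.

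### 4.2. Boxes

Divide $(z,\infty)$ into consecutive intervals $(y,(1+\theta)y]$. Write $c=c_0p_1\cdots p_m$, where $c_0$ is the $z$-smooth part of $c$. A *box* is a set
$$\{n(c_0p_1\cdots p_m)^3:\ p_i\in P_i\}.$$
Here $n$ and $c_0$ are fixed. Each $P_i$ consists of all primes $p\nmid n$ that lie in a given interval, have a given value of $t_p$, and have a given square class at every prime dividing $6c_0$. The $m$ intervals are required to be distinct.

Distinct boxes are disjoint, and $N_0(k)$ is constant on each box. We retain only the boxes contained in $\mathcal E'$.

Call $k\in\mathcal E'$ *irregular* in either of the following cases.

**(a)** Some $c'\mid c$ satisfies $r(n)c'\in\mathcal B$ and $r(n)c'>\mathcal L^{1000}$.

**(b)** Some prime $p\mid c$ lies in an interval $(y,(1+\theta)y]$ containing fewer than $y/R$ primes $p'\nmid n$ such that $t_{p'}=t_p$ and $p'$ has the same square class as $p$ at every prime dividing $6c/p$.

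**Lemma 4.1.** *The irregular elements, and the elements of $\mathcal E'$ in no retained box, form negligible sets.*

*Proof.* Fix $n$ and put $Y=X/r(n)$. The number of $c\le Y$ with two prime factors in one interval is $O(\theta Y\log\mathcal L)$.

Suppose that $k\in\mathcal E'$ lies in a box that is not retained. Then $c>z$, and $c$ is within a factor $(1+\theta)^{100\log\mathcal L}$ of one of the boundedly many numbers $Y/\sqrt{N_0}$. There are again $O(\theta Y\log\mathcal L)$ such $c$.

For (b), fix $c'=c/p$. The conditions divide the primes of each interval into $O(2^{\omega(c')})=O(\mathcal L^{70})$ classes. The lower endpoints $y\le Y/c'$ have sum $O(\theta^{-1}Y/c')$. Summing over $c'$ gives $O(\mathcal L^{271}R^{-1}Y)$ values of $c$.

For (a), Lemma 1.1(3) bounds the sum of $h(n)$ by
$$\sum_{\substack{q\in\mathcal B\\ q>\mathcal L^{1000}}}\frac Xq\sum_{r(n)\mid q}h(n)\ll X\sum_{\substack{q\in\mathcal B\\ q>\mathcal L^{1000}}}q^{-1/3+\varepsilon}\ll X\mathcal L^{-200}.\qquad∎$$

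### 4.3. Adding the primes one at a time

Fix a retained box. In this subsection $\mathbb E$ and $\mathbb P$ refer to its uniform measure. Order its factors so that those with $t_p=1$ come first, then those with $t_p=4$, then those with $t_p=2$. Let $m_2$ be the number of factors of the last kind. Thus $m_2$ counts the primes $p\mid c$ with $p>z$ and $p\equiv2\pmod3$. Let $\beta$ be the proportion of irregular elements in the box.

Put $c_i=c_0p_1\cdots p_i$. Define a Selmer group $\mathcal S_i$ by the Kummer conditions of $E_k$ at $\infty$ and at the primes dividing $6c_i$, and by the unramified conditions elsewhere. Put $s_i=|\mathcal S_i|$. Then $\mathcal S_m=\mathrm{Sel}_2(E_k)$, and
$$s_0\le4^{\omega(c_0)}h(n),\qquad s_i\le\mathcal L^{139}h(n).$$
Lemma 1.2 applies to the passage from $\mathcal S_i$ to $\mathcal S_{i+1}$. Let $u_i$ be the order of the kernel of localization of $\mathcal S_i$ at $p_{i+1}$.

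An *atom of level $i$* is obtained by fixing $p_1,\dots,p_i$ and all the Legendre symbols $(p_j/p_{i'})$ with $i'\le i<j$. An atom is a product set. On it the square class of $c$ is constant at every prime dividing $6c_i$, so $\mathcal S_i$ is constant.

**Lemma 4.2.** *Let $t=t_{p_{i+1}}\in\{2,4\}$. On an atom of level $i$ containing an element that is not irregular, the mean of $u_i$ is*
$$1+(s_i-1)/t+O(s_i/R).$$

*Proof.* On the atom, $p_{i+1}$ is uniform in a set $P\subset(y,(1+\theta)y]$. Since (b) fails for some element of the atom, $|P|\ge y/R$.

Let $\gamma\in\mathcal S_i$ be nonzero. It defines an affine Galois action on the four points of $M$. The linear part has image $S_3$, the module $M$ is irreducible, and $H^1(S_3,M)=0$. So the affine action has image $S_4$. Let $\rho_\gamma$ be the associated standard representation of dimension 3. Counting fixed points gives, for $p\nmid6nc_i$,
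$$\mathrm{tr}\,\rho_\gamma(\mathrm{Frob}_p)=t_p\,1_{\gamma_p=0}-1,$$
where $\gamma_p$ is the localization of $\gamma$.

This trace vanishes when $t_p=1$, and the square class at 3 distinguishes $t_p=2$ from $t_p=4$. In summing the trace over $P$, we may therefore drop the condition on $t_p$.

We detect the square classes by quadratic characters $\chi$ of conductor dividing $24c_i$. The coefficients in this expansion have total absolute value 1. The omitted primes dividing $6nc_i$ contribute $O(\mathcal L)$.

Each $\chi\otimes\rho_\gamma$ is irreducible and has image of order at most 48. Its projective image is $S_4$, so its field contains $K_n$. The product of its ramified primes $p\ge5$ is thus $r(n)c'$ for some $c'\mid c_i$. Since (a) fails for some element of the atom, Lemma 1.3 applies. We obtain
$$\sum_{p\in P}(t\,1_{\gamma_p=0}-1)\ll y\exp(-\mathcal L^{1/300})+\mathcal L\ll|P|/R.$$
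Summing over $\gamma\ne0$ proves the lemma. ∎

Let $Q$ be the Markov kernel on $\mathbb Z_{\ge0}$ given by
$$Q(r,r+1)=2^{-r},\qquad Q(r,r-1)=1-2^{-r}.$$

**Proposition 4.3.** *For $0\le j\le m_2$,*
$$\mathbb Es_{m-j}=3+O\big(2^{j-m_2}4^{\omega(c_0)}h(n)+\eta\big),\qquad\eta=\mathcal L^{139}h(n)(\beta+R^{-1}).$$
*In each of the last $m_2$ steps, the law of $\dim\mathcal S_i$ is transformed by $Q$, up to $O(\beta+R^{-1})$ in total variation.*

*Proof.* The atoms not covered by Lemma 4.2 have total probability at most $\beta$. Steps with $t=1$ change nothing. For the other steps, Lemmas 1.2 and 4.2 give
$$\mathbb Es_{i+1}-5\le\tfrac14(\mathbb Es_i-5)+O(\eta)\qquad(t=4),$$
$$\mathbb Es_{i+1}-3=\tfrac12(\mathbb Es_i-3)+O(\eta)\qquad(t=2).$$
The first relation gives $\mathbb Es_{m-m_2}\le5+s_0+O(\eta)$. Iterating the second proves the first assertion.

When $t=2$, either $u_i=s_i$ and the dimension rises by one, or $u_i=s_i/2$ and it falls by one. On an atom covered by Lemma 4.2, the first event has probability $1/s_i+O(1/R)$. This proves the second assertion. ∎

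## 5. The main results

### 5.1. The average size

**Theorem 5.1.** *We have*
$$\sum_{k\in\mathcal E(X)}|\mathrm{Sel}_2(E_k)|=3|\mathcal E(X)|+O\big(X(\log X)^{19/5}\big).$$

*Proof.* By §4.1 and Lemma 4.1, the elements outside the retained boxes contribute $O(X\mathcal L^3)$ to both sides. We sum Proposition 4.3 over the retained boxes with $j=0$, weighting each by its size. By Lemma 4.1, the terms $\eta$ contribute $O(X)$.

The function $\varphi(c)=2^{-m_2}4^{\omega(c_0)}$ is multiplicative on squarefree integers. The standard upper bound for nonnegative multiplicative functions gives
$$\sum_{c\le Y}\varphi(c)\ll\frac Y{\log2Y}\exp\Big(\sum_{p\le Y}\frac{\varphi(p)}p\Big)\ll Y(\log2Y)^{-1/4}(\log z)^4 .$$
Using (3.4) in dyadic ranges of $r(n)$, we deduce that
$$\sum_{k\in\mathcal E'}h(n)\varphi(c)\ll X\mathcal L^{3+\varepsilon}\,\mathcal L^{4/100}\sum_{1\le i\le2\mathcal L}i^{-1/4}\ll X\mathcal L^{19/5}. \tag{5.1}$$
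This bounds the remaining error. ∎

### 5.2. Parity

**Lemma 5.2.** *The parity of $\dim\mathrm{Sel}_2(E_k)$ is equidistributed over $\mathcal E(X)$ as $X\to\infty$.*

*Proof.* If $r(n)>1$, then $E_k(\mathbb Q)[2]=0$. By the Cassels pairing and Monsky's theorem [Mo], $(-1)^{\dim\mathrm{Sel}_2(E_k)}$ is then the root number.

For $p\ge5$ dividing $k$, the local root number is $\chi_{-4}(p)$ if $v_p(k)$ is odd, and $\chi_{-3}(p)$ if $v_p(k)$ is even [Ro]. Write $k=\pm2^i3^jk'$ with $k'>0$ prime to 6. The remaining local root numbers, and $N_0(k)$, depend only on the sign, on $i,j$, and on $k'$ modulo 72.

Fix these data, and detect the residue class by characters $\psi$ modulo 72. We are reduced to partial sums, up to at most $X$, of the coefficients of
$$\prod_{p\ge5}\Big(1+\big(\chi_{-4}(\psi+\psi^3+\psi^5)+\chi_{-3}(\psi^2+\psi^4)\big)(p)\,p^{-s}\Big).$$
This is a product of five Dirichlet $L$-functions and an Euler product absolutely convergent for $\mathrm{Re}\,s>1/2$. The characters $\chi_{-3}\psi^2$ and $\chi_{-3}\psi^4$ are odd, so at most three of the five characters are principal. By Perron's formula the partial sums are $O(X\mathcal L^2)$, which is $o(|\mathcal E(X)|)$. ∎

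### 5.3. The distribution

**Theorem 5.3.** *The law of $\dim\mathrm{Sel}_2(E_k)$ on $\mathcal E(X)$ tends to $(\pi_r)$. The same holds for all CM elliptic curves over $\mathbb Q$ of conductor at most $X^2$.*

*Proof.* The kernel $Q$ is irreducible of period 2. The identity
$$2^{-r}\pi_r=(1-2^{-r-1})\pi_{r+1}$$
shows that $\pi$ is its stationary law. Hence $\pi=\frac12(\pi^++\pi^-)$, where $\pi^+$ and $\pi^-$ are probability laws on the even and odd integers. Started at any point, the even powers of $Q$ converge in total variation to whichever of $\pi^\pm$ has the same parity. This convergence is uniform over the initial laws for which $2^r$ has mean at most 4, because those laws are tight.

Fix an even integer $j$. By (5.1), the retained boxes with $m_2\ge j$ contain all but $o(|\mathcal E(X)|)$ elements of $\mathcal E(X)$. Let $\xi_X$ be the law of $\dim\mathcal S_{m-j}$ on their union.

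By Proposition 4.3, Lemma 4.1 and (5.1), the mean of $2^r$ under $\xi_X$ is $3+o(1)$. By the same results, the law of $\dim\mathrm{Sel}_2(E_k)$ on $\mathcal E(X)$ is $\xi_XQ^j+o(1)$ in total variation. Lemma 5.2 then shows that $\xi_X$ gives mass $\frac12+o(1)$ to each parity. Letting $X\to\infty$ and then $j\to\infty$ proves the first assertion.

There are thirteen CM $j$-invariants in $\mathbb Q$. Among the curves of conductor at most $X^2$, those with invariant 1728 number $O(X\mathcal L^2)$. Each of the eleven invariants other than 0 and 1728 gives one family of quadratic twists, with $O(X)$ such curves. The curves $E_k$ therefore have density one among CM curves, which proves the second assertion. ∎

## References

[Al] L. Alpöge, *Quadrics in arithmetic statistics*, arXiv:2110.03947.

[ABS] L. Alpöge, M. Bhargava, A. Shnidman, *Integers expressible as the sum of two rational cubes*, arXiv:2210.10730.

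[BS] M. Bhargava, A. Shankar, *Binary quartic forms having bounded invariants, and the boundedness of the average rank of elliptic curves*, Ann. of Math. 181 (2015).

[BST+] M. Bhargava, A. Shankar, T. Taniguchi, F. Thorne, J. Tsimerman, Y. Zhao, *Bounds on 2-torsion in class groups of number fields and integral points on elliptic curves*, J. Amer. Math. Soc. 33 (2020).

[Bo] A. Borel, *Introduction aux groupes arithmétiques*, Hermann, 1969.

[EMV] M. Einsiedler, G. Margulis, A. Venkatesh, *Effective equidistribution for closed orbits of semisimple groups on homogeneous spaces*, Invent. Math. 177 (2009).

[Er] P. Erdős, *On the sum $\sum d(f(k))$*, J. London Math. Soc. 27 (1952).

[EMM] A. Eskin, G. Margulis, S. Mozes, *Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture*, Ann. of Math. 147 (1998).

[HB] D. R. Heath-Brown, *The size of Selmer groups for the congruent number problem, II*, Invent. Math. 118 (1994).

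[IY] A. Ichino, S. Yamana, *Periods of automorphic forms: the case of $\mathrm{GL}_{n+1}\times\mathrm{GL}_n$*, Compos. Math. 151 (2015).

[Ka] D. Kane, *On the ranks of the 2-Selmer groups of twists of a given elliptic curve*, Algebra Number Theory 7 (2013).

[KMR1] Z. Klagsbrun, B. Mazur, K. Rubin, *Disparity in Selmer ranks of quadratic twists of elliptic curves*, Ann. of Math. 178 (2013).

[KMR2] Z. Klagsbrun, B. Mazur, K. Rubin, *A Markov model for Selmer ranks in families of twists*, Compos. Math. 150 (2014).

[LO] J. Lagarias, A. Odlyzko, *Effective versions of the Chebotarev density theorem*, in *Algebraic Number Fields*, Academic Press, 1977.

[LS] R. Lemke Oliver, A. Smith, *Faithful Artin induction and the Chebotarev density theorem*, arXiv:2405.08383.

[MR] B. Mazur, K. Rubin, *Ranks of twists of elliptic curves and Hilbert's tenth problem*, Invent. Math. 181 (2010).

[Mo] P. Monsky, *Generalizing the Birch–Stephens theorem. I. Modular curves*, Math. Z. 221 (1996).

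[PR] B. Poonen, E. Rains, *Random maximal isotropic subspaces and Selmer groups*, J. Amer. Math. Soc. 25 (2012).

[Ro] D. Rohrlich, *Variation of the root number in families of elliptic curves*, Compositio Math. 87 (1993).

[Ru] S. Ruth, *A bound on the average rank of $j$-invariant zero elliptic curves*, thesis, Princeton University, 2013.

[SSW] A. N. Shankar, A. Shankar, X. Wang, *Large families of elliptic curves ordered by conductor*, Compos. Math. 157 (2021).

[Sm] A. Smith, *The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families I, II*, arXiv:2207.05674, arXiv:2207.05143.

[St] H. Stark, *Some effective cases of the Brauer–Siegel theorem*, Invent. Math. 23 (1974).

[SD] P. Swinnerton-Dyer, *The effect of twisting on the 2-Selmer group*, Math. Proc. Cambridge Philos. Soc. 145 (2008).

[Zy] M. Zydor, *La variante infinitésimale de la formule des traces de Jacquet-Rallis pour les groupes linéaires*, arXiv, 2013.
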